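\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Petviashvili's method by positivity]{Petviashvili's method for periodic waves of the
fractional Korteweg--de Vries equation: a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le and Pelinovsky described when Petviashvili's iteration converges to a single-lobe periodic
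wave of the fractional Korteweg--de Vries equation, before and after a shift of the wave by a
constant. We give a short, self-contained proof of both of their main theorems in the full range
of parameters. Uniqueness and nondegeneracy of the wave are derived from positivity properties of
its Fourier coefficients, without oscillation theory, degree theory, or continuation in a
parameter. The proof also shows that the shifted iteration converges from every nonnegative
single-lobe initial guess.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Petviashvili's method \cite{Pet} computes a travelling wave by a fixed-point iteration that is
rescaled at each step. Its local convergence to solitary waves was analyzed in \cite{PS}.
For periodic waves the iteration can fail, and a remedy is to add a constant to the
unknown \cite{AD}. Le and Pelinovsky \cite{LP} explained both the failure and the remedy for the
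fractional Korteweg--de Vries equation
\[
u_t + 2uu_x - (\Lambda u)_x = 0, \qquad \Lambda e^{inx} = |n|^{\alpha} e^{inx}.
\]
The purpose of this note is to give a simpler proof of their two main theorems.

All functions are $2\pi$-periodic, $H^s$ is the periodic Sobolev space, $\la f \ra$ is the mean
value of $f$, and $\la f,g \ra := \la fg \ra$. The waves $\phi(x+ct)$ and $\psi(x-ct)$ are even
solutions in $H^\alpha$ of
\begin{align}
\cL \phi &= \phi^2, \qquad \cL := \Lambda - c, \label{eq-phi} \\
\tL \psi &= \psi^2, \qquad \tL := \Lambda + c. \label{eq-psi}
\end{align}
The substitution $\psi = c + \phi$ turns one problem into the other, and the two share the
Jacobian operator $\cH := \cL - 2\phi = \tL - 2\psi$. We call a function \emph{single-lobe} if
it is even, nonconstant, and nonincreasing on $[0,\pi]$. Single-lobe solutions turn out to be
strictly decreasing on $[0,\pi]$, so this agrees with the convention of \cite{LP}.

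The classical and the shifted Petviashvili methods are the iterations
\begin{align}
w_{n+1} &= T(w_n) := M(w_n)^2 \, \cL^{-1}(w_n^2), &
M(w) &:= \la \cL w,w \ra / \la w^3 \ra, \label{T} \\
w_{n+1} &= \tilde T(w_n) := \tilde M(w_n)^2 \, \tL^{-1}(w_n^2), &
\tilde M(w) &:= \la \tL w,w \ra / \la w^3 \ra. \label{Tt}
\end{align}
The first is defined only for $c \notin \{1,2^\alpha,3^\alpha,\dots\}$, which is assumed
whenever it is discussed. A fixed point $u$ is \emph{asymptotically stable up to a translation}
if every orbit with sufficiently small $\delta := \|w_0-u\|_{H^\alpha}$ stays within
$\cO(\delta)$ of $u$ and converges in $H^\alpha$ to $u(\cdot+b)$ for some $b = \cO(\delta)$.
It is \emph{unstable} if there are orbits that start arbitrarily close to $u$ and reach a fixed
positive distance from the set of translates of $u$. Define $\alpha_0 \approx 0.585$ and
$\alpha_1 \approx 1.322$ by
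\[
2^{\alpha_0} = 3/2, \qquad 2^{\alpha_1} = 5/2,
\]
and let $c \gtrsim 1$ stand for $1 < c < c_0$ with some $c_0 = c_0(\alpha) > 1$.
The following are Theorems 1.1 and 1.2 of \cite{LP}, apart from the last sentence of
Theorem \ref{main-2}, which is an addition.

\begin{theorem}
\label{main-1}
Let $\alpha \in (\alpha_0,2]$ and $c > 1$. Problem \eqref{eq-phi} has exactly one single-lobe
solution $\phi \in H^\alpha$. As a fixed point of \eqref{T}, it is
\begin{itemize}
\item[(i)] unstable if $c \gtrsim 1$ and $\alpha \in (\alpha_0,\alpha_1)$;
\item[(ii)] asymptotically stable up to a translation if $c \gtrsim 1$ and
$\alpha \in (\alpha_1,2]$;
\item[(iii)] unstable if $c > 2^\alpha$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{main-2}
Let $\alpha \in (\alpha_0,2]$ and $c > 1$. Problem \eqref{eq-psi} has exactly one single-lobe
solution $\psi \in H^\alpha$. It is strictly positive and, as a fixed point of \eqref{Tt},
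asymptotically stable up to a translation. Moreover, \eqref{Tt} converges to $\psi$ in
$H^\alpha$ from every nonnegative single-lobe $w_0 \in H^\alpha$.
\end{theorem}

Both methods are linearized in the same way \cite{PS}. Let $(L,u,S)$ denote either
$(\cL,\phi,T)$ or $(\tL,\psi,\tilde T)$, and set $K_u h := 2L^{-1}(uh)$. Since $\alpha > 1/2$,
the spaces $H^s$ with $s \geq \alpha$ are algebras of continuous functions. Hence
$u = L^{-1}(u^2)$ is smooth, $K_u$ is compact, and $S$ is a smooth map of $H^\alpha$ near $u$
provided that $\la u^3 \ra \neq 0$. Direct computation gives
\begin{equation}
\label{lin}
S'(u)h = K_u h - 2 \frac{\la u^2,h \ra}{\la u^3 \ra} u, \qquad
K_u u = 2u, \qquad K_u u' = u', \qquad \la u^2, K_u h \ra = 2 \la u^2,h \ra.
\end{equation}
Thus $S'(u)$ annihilates $u$ and equals $K_u$ on the invariant hyperplane $\la u^2,h \ra = 0$.
Call an eigenvalue of $K_u$ \emph{nontrivial} if it has an eigenfunction that is a multiple of
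neither $u$ nor $u'$. By \eqref{lin}, the nonzero eigenvalues of $S'(u)$ are the nontrivial
eigenvalues of $K_u$ and the eigenvalue $1$ of $u'$.

Section \ref{sec-2} locates the nontrivial eigenvalues of $K_\psi$ for an arbitrary single-lobe
solution, and then obtains existence and uniqueness from the iteration \eqref{Tt} itself.
Sections \ref{sec-3} and \ref{sec-4} complete the proofs of the two theorems.

\begin{remark}
The proof in \cite{LP} follows the branch of waves that bifurcates at $c = 1$. It uses
Krasnoselskii's theorem, the Leray--Schauder index, an eigenvalue count for indefinite pencils,
and Stokes expansions to the fifth order. Its central input, $\ker \cH = {\rm span}\{\psi'\}$,
is quoted from \cite[Proposition 3.1]{HJ}, which rests on a nonlocal oscillation theory.
It was pointed out in \cite{NLP} that this proposition fails at a fold point when
$\alpha < \alpha_0$. We use none of these tools, and our argument covers all single-lobe
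solutions without assuming that they lie on the bifurcating branch.
\end{remark}

\begin{remark}
Uniqueness of periodic waves for $\alpha = 1$ is due to Amick and Toland \cite{AT}.
For $\alpha = 1$ and $\alpha = 2$, Angulo and Natali \cite{AN} obtained the spectral properties
of $\cH$ from the explicit Fourier coefficients, following Albert \cite{Al}; this is the approach
closest to ours. On the line, uniqueness and nondegeneracy were proved for ground states by Frank
and Lenzmann \cite{FL} and for all positive solutions of the quadratic equation by Fall and Weth
\cite{FW}; see also \cite{JZZ}. Periodic uniqueness for $\alpha \neq 1$ is anticipated in a remark
in \cite{FW}. Borrowed ideas are credited where they are used.
\end{remark}

\section{Single-lobe periodic waves}
\label{sec-2}

Throughout this section, $\alpha \in (\alpha_0,2]$ and $c > 1$. We rely on three classical
results.
\begin{itemize}
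\item \emph{Perron--Frobenius} \cite[Theorem XIII.43]{RS}. If a compact, self-adjoint, positive
semidefinite operator on an $L^2$ space maps nonzero nonnegative functions to almost everywhere
positive ones, then its largest eigenvalue is simple and has a positive eigenfunction.
\item \emph{Bernstein} \cite[Chapter IV]{Wid}. A bounded completely monotone function on
$(0,\infty)$ that vanishes at infinity is the Laplace transform of a finite positive measure on
$(0,\infty)$. A smooth function on $[-1,1]$ whose derivatives of all orders $j \geq 0$ are
nonnegative is the sum of its Taylor series at $-1$.
\item \emph{Stieltjes} \cite[Chapter III]{Wid}. If the matrices $(a_{i+j})_{i,j \geq 0}$ and
$(a_{i+j+1})_{i,j \geq 0}$ are positive semidefinite, then $a_n = \int r^n d\rho(r)$ for all
$n \geq 0$ and some positive measure $\rho$ on $[0,\infty)$.
\end{itemize}
The main step is the following theorem, which is proved in
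Sections \ref{sec-21}--\ref{sec-23}.

\begin{theorem}
\label{th-gap}
Let $\psi$ be any single-lobe solution of \eqref{eq-psi}. Then $\psi > 0$, and all nontrivial
eigenvalues of $K_\psi$ lie in $(0,1)$.
\end{theorem}

\subsection{Positivity of the wave and of its Fourier coefficients}
\label{sec-21}

Set $G := \tL^{-1}$. We regard smooth even functions of $x$ also as smooth functions of
$y = \cos x \in [-1,1]$. Part (a) of the next lemma is known; see, e.g., \cite{LP2}.

\begin{lemma}
\label{lem-G}
{\rm (a)} Let $0 \neq u \in L^2$. If $u \geq 0$, then $Gu > 0$. If $u$ is odd and $u \geq 0$ on
$(0,\pi)$, then $Gu > 0$ on $(0,\pi)$.

{\rm (b)} If $u$ is smooth and even and $\partial_y^j u \geq 0$ for some $j \geq 0$, then
$\partial_y^j Gu \geq 0$.
\end{lemma}

\begin{proof}
The function $(c+s^{\alpha/2})^{-1}$ is completely monotone in $s$ because $\alpha \leq 2$.
Hence $G = \int_0^\infty e^{t\partial_x^2} d\nu(t)$ for a finite positive measure $\nu$, and it
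suffices to prove the claims for $e^{t\partial_x^2}$. Part (a) is the positivity of the periodic
and the Dirichlet heat kernels. For (b), the function $w = \partial_y^j e^{t\partial_x^2} u$
satisfies
\[
w_t = (1-y^2) w_{yy} - (2j+1) y w_y - j^2 w .
\]
At a minimum point of $w$ in $[-1,1]$, the endpoints included, the first two terms on the right
are nonnegative. The minimum principle therefore gives $w \geq 0$.
\end{proof}

Fix a single-lobe solution $\psi$ and write $K = K_\psi$. By Lemma \ref{lem-G},
$\psi = G(\psi^2) > 0$. The operator $K$ is compact, self-adjoint, and positive definite both in
$L^2(\psi\,dx)$ and in $H^{\alpha/2}$ with the inner product $(u,v)_c := \la \tL u,v \ra$.
Its eigenvalues are positive, its eigenfunctions are smooth, and
\begin{equation}
\label{HK}
\la \cH v,v \ra = (v - Kv, v)_c .
\end{equation}
Since $K$ preserves parity, odd and even functions can be treated separately.

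\begin{lemma}
\label{lem-odd}
On odd functions, the largest eigenvalue of $K$ is $1$ and it is simple. Hence $\cH \geq 0$ on
odd functions, with kernel spanned by $\psi'$. Moreover, $\psi' < 0$ on $(0,\pi)$.
\end{lemma}

\begin{proof}
Identify odd functions with their restrictions to $(0,\pi)$. By Lemma \ref{lem-G}(a), the
Perron--Frobenius theorem applies to $K$. The eigenfunction $-\psi' \geq 0$ cannot be orthogonal
to the positive top eigenfunction, so it is a multiple of it.
\end{proof}

Write $\psi = \sum_{n \in \mathbb{Z}} a_n e^{inx}$, where $a_{-n} = a_n$, and set
$\ell_n := c + |n|^\alpha$. Equation \eqref{eq-psi} becomes
\begin{equation}
\label{conv}
\ell_n a_n = \sum_{k \in \mathbb{Z}} a_k a_{n-k}.
\end{equation}
The coefficients decay faster than any power of $n$, which justifies the rearrangements of
series below.

\begin{lemma}
\label{lem-coef}
The sequences $(a_n)_{n \geq 0}$ and $(\ell_n a_n)_{n \geq 0}$ are positive and nonincreasing.
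In particular, $a_n$ is strictly decreasing in $n \geq 0$.
\end{lemma}

\begin{proof}
Let $\cC_k$ be the set of smooth even $u$ with $\partial_y^j u \geq 0$ for $0 \leq j \leq k$.
It is closed under products, and $\psi \in \cC_0$. Suppose that $\psi \in \cC_k$. Given
$u \in \cC_k$, choose an even $U$ with $\partial_y U = 2\psi u$. Since $G$ commutes with
$\partial_x$,
\[
K(u \sin x) = -\partial_x GU = (\partial_y GU) \sin x,
\]
and $\partial_y GU \in \cC_k$ by Lemma \ref{lem-G}(b). Thus $K^m \sin x = u_m \sin x$ with
$u_m \in \cC_k$. By Lemma \ref{lem-odd}, $K^m \sin x$ converges in $L^2$ to a positive multiple
of $-\psi' = (\partial_y \psi) \sin x$. The inequalities defining $\cC_k$ are preserved by
distributional limits on $(-1,1)$, so $\partial_y \psi \in \cC_k$ and $\psi \in \cC_{k+1}$.

By induction and Bernstein's theorem, $\psi$ and $\psi^2$ are power series in $1+\cos x$ with
nonnegative coefficients. The $n$th Fourier coefficient of $(1+\cos x)^k$ is
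$2^{-k}\binom{2k}{k+n}$, which is nonnegative and nonincreasing in $n \geq 0$. The same is then
true of $a_n$ and $\ell_n a_n$. Finally, $a_1 > 0$ because $\psi$ is single-lobe, and
$\ell_{n+1} a_{n+1} \geq a_1 a_n$ by \eqref{conv}, so that all $a_n$ are positive.
\end{proof}

An analogous representation, of solitary waves in the plane as mixtures of Gaussians, appears in
\cite[Proposition 6.4]{CZZ}. To prove Theorem \ref{th-gap}, it remains to show that
\begin{equation}
\label{goal}
\mu < 1,
\end{equation}
where $\mu > 0$ is the largest eigenvalue of $K$ on the even functions $v$ with $(v,\psi)_c = 0$.

\subsection{Case $\alpha \in [1,2]$}
\label{sec-22}

Here we compare even functions with odd ones. For $i,j \geq 1$, define the symmetric matrices
\[
A_{ij} := a_{i-j}, \qquad \Gamma_{ij} := a_{i+j}, \qquad Y_{ij} := a_i a_j / a_0, \qquad
P := A - Y, \qquad Q := Y - \Gamma .
\]

\begin{lemma}
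\label{lem-PQ}
If $\alpha \geq 1$, then $P_{ij} > 0$ and $Q_{ij} \geq 0$ for all $i,j \geq 1$.
\end{lemma}

\begin{proof}
Lemma \ref{lem-coef} gives $a_{i-j} \geq a_{\max(i,j)} > Y_{ij}$, so $P_{ij} > 0$.
Let $\mathbf{a} = (a_i)_{i \geq 1}$. Equation \eqref{conv} with $n = 0$, $n = i$, and $n = i+j$
yields, respectively,
\[
Y\mathbf{a} = \tfrac12 (c-a_0)\mathbf{a}, \qquad
((A+\Gamma)\mathbf{a})_i = (\ell_i - a_0) a_i, \qquad
(A\Gamma + \Gamma A)_{ij} = \ell_{i+j}\Gamma_{ij} - a_0 Y_{ij}.
\]
Substituting these into $PQ + QP = (A+\Gamma)Y + Y(A+\Gamma) - 2Y^2 - A\Gamma - \Gamma A$,
we obtain
\begin{equation}
\label{lyap}
(c + i^\alpha + j^\alpha) Q_{ij} - (PQ+QP)_{ij}
= \left[ (i+j)^\alpha - i^\alpha - j^\alpha \right] a_{i+j} \geq 0 .
\end{equation}
Hence $N_{ij} := \max(-Q_{ij},0)$ satisfies $(c+i^\alpha+j^\alpha) N_{ij} \leq (PN+NP)_{ij}$.
Multiplying by $a_i a_j$ and summing gives
\[
\sum_{i,j \geq 1} N_{ij} \, a_j \left[ (\tfrac{c}{2} + i^\alpha) a_i - (P\mathbf{a})_i \right]
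\leq 0 .
\]
The bracket equals $\frac12 a_0 a_i + (\Gamma\mathbf{a})_i > 0$. Therefore $N = 0$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $\alpha \geq 1$]
Let $v = \sum v_n e^{inx} \in H^{\alpha/2}$ be real and even, and define the odd function
$w := 2\sum_{i \geq 1} |v_i| \sin(ix)$. With all sums taken over $i,j \geq 1$, we have
\begin{align*}
\la \cH v,v \ra + \frac{2}{a_0} \la \psi,v \ra^2
&= c v_0^2 + 2\sum \ell_i v_i^2 - 4\sum (P-Q)_{ij} v_i v_j, \\
\la \cH w,w \ra &= 2\sum \ell_i v_i^2 - 4\sum (P+Q)_{ij} |v_i v_j| .
\end{align*}
If $\la \psi,v \ra = 0$, it follows that
\[
\la \cH v,v \ra = c v_0^2 + \la \cH w,w \ra + 4\sum P_{ij} (|v_i v_j| - v_i v_j)
+ 4\sum Q_{ij} (|v_i v_j| + v_i v_j).
\]
Each term is nonnegative by Lemmas \ref{lem-odd} and \ref{lem-PQ}. If all of them vanish, then
$v_0 = 0$ and no two $v_i$ have opposite signs, so $\la \psi,v \ra = 0$ forces $v = 0$.
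Thus $\cH$ is positive definite on a hyperplane of the space of even functions.
If $\mu \geq 1$, then by \eqref{HK} it would be nonpositive on the plane spanned by $\psi$ and an
eigenfunction for $\mu$, a contradiction.
\end{proof}

\subsection{Case $\alpha \in (\alpha_0,1)$}
\label{sec-23}

Here we find an eigenfunction for $\mu$ with $v_n/a_n$ monotone in $n$, and test it against one
explicit function. The first lemma uses Lieb's device \cite{Lieb} of replacing a matrix by its
absolute value.

\begin{lemma}
\label{lem-moment}
If $\alpha < 1$, then $a_n = \int r^n d\rho(r)$ for $n \geq 0$, where $\rho$ is a positive
measure on $[0,1]$.
\end{lemma}

\begin{proof}
Let the indices $i,j,k$ run either over $\{0,1,2,\dots\}$ or over $\{\frac12,\frac32,\dots\}$.
Put $\theta_0 = 2^{-1/2}$ and $\theta_i = 1$ for $i > 0$, and in this proof let
$A_{ij} := \theta_i\theta_j a_{i-j}$ and $\Gamma_{ij} := \theta_i\theta_j a_{i+j}$.
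All entries are positive, $A$ is bounded on $\ell^2$, and $\Gamma$ is Hilbert--Schmidt.
Equation \eqref{conv} reads
\begin{equation}
\label{hankel}
\ell_{i+j} \Gamma_{ij} = (A\Gamma + \Gamma A)_{ij}.
\end{equation}
Let $\Gamma = \Gamma^+ - \Gamma^-$ be the spectral decomposition into positive and negative parts,
and set $X := \Gamma^+ + \Gamma^-$. Then $X^2 = \Gamma^2$, so
$\sum (X_{ij})^2 = \sum (\Gamma_{ij})^2$. The matrix with entries
$(X_{ij})^2 - (\Gamma_{ij})^2 = 4\Gamma^+_{ij}\Gamma^-_{ij}$ is positive semidefinite, being an
entrywise product of two such matrices. Hence, for every $t > 0$,
\[
\sum_{i,j} (1 - e^{-ti}e^{-tj}) (X_{ij})^2 \leq \sum_{i,j} (1 - e^{-ti}e^{-tj}) (\Gamma_{ij})^2 .
\]
Since $\alpha < 1$, we have $n^\alpha = C_\alpha \int_0^\infty (1-e^{-tn}) t^{-1-\alpha} dt$ with
$C_\alpha > 0$. Integrating in $t$ and using \eqref{hankel}, we get
\[
\sum_{i,j} \ell_{i+j} (X_{ij})^2 \leq \sum_{i,j} \ell_{i+j} (\Gamma_{ij})^2
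= 2\,{\rm tr}(A\Gamma^2) = 2\,{\rm tr}(AX^2).
\]
On the other hand, expanding the square and using \eqref{hankel} again shows that
\[
\sum_{i,j,k} A_{ik}\Gamma_{ij}\Gamma_{kj}
\left( \frac{X_{ij}}{\Gamma_{ij}} - \frac{X_{kj}}{\Gamma_{kj}} \right)^2
= \sum_{i,j} \ell_{i+j} (X_{ij})^2 - 2\,{\rm tr}(AX^2).
\]
So $X_{ij}/\Gamma_{ij}$ does not depend on $i$, nor, by symmetry, on $j$. This constant is
positive because $X$ is nonzero and positive semidefinite. Thus $\Gamma$ is positive semidefinite
for both index sets, and Stieltjes' theorem applies. The measure is supported in $[0,1]$ because
$a_n$ is bounded.
\end{proof}

The next lemma follows a standard argument for monotone Markov chains; cf.\ \cite{KK}.

\begin{lemma}
\label{lem-mono}
If $\alpha < 1$, then $K$ has an even eigenfunction $v = \sum a_n f_n e^{inx}$ for the
eigenvalue $\mu$ such that $(f_n)_{n \geq 0}$ is nondecreasing and nonconstant.
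\end{lemma}

\begin{proof}
In terms of the even sequence $f$, the operator $K$ acts as $2\Pi$, where
\[
(\Pi f)_n := \frac{1}{\ell_n a_n} \sum_{k \in \mathbb{Z}} a_k a_{n-k} f_k, \qquad \Pi 1 = 1 .
\]
We claim that $\Pi$ preserves the class of bounded sequences that are nondecreasing in $|n|$.
It suffices to consider the steps $f_n = \mathbf{1}_{|n| > R}$, $R = 0,1,\dots$, for which
\begin{align*}
(\Pi f)_n &= \frac{1}{\ell_n a_n} \sum_{k > R} a_k (a_{k-n} + a_{k+n}), && 0 \leq n \leq R, \\
(\Pi f)_n &= 1 - \frac{1}{\ell_n}
\Big( a_0 + \sum_{k=1}^R a_k \frac{a_{n-k} + a_{n+k}}{a_n} \Big), && n \geq R .
\end{align*}
The first expression is nondecreasing in $n$, because $\ell_n a_n$ is nonincreasing and
$(a_n)_{n \geq 0}$ is convex by Lemma \ref{lem-moment}. So is the second, because $\ell_n$
increases and, for $1 \leq k \leq n$,
\begin{multline*}
a_{n+1}(a_{n-k} + a_{n+k}) - a_n (a_{n+1-k} + a_{n+1+k}) \\
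= \frac12 \iint (r-s)(r^k - s^k)(rs)^{n-k}(1 - r^k s^k) \, d\rho(r)\, d\rho(s) \geq 0 .
\end{multline*}
This proves the claim.

The steps and the constants span a space that contains all finitely supported even sequences.
Hence some step, after subtraction of a constant, represents a function $u$ with
$(u,\psi)_c = 0$ and with a nonzero component $v$ in the eigenspace of $\mu$. Then
$v = \lim_{m \to \infty} \mu^{-m} K^m u$, so its sequence $f$ is nondecreasing in $|n|$.
It is nonconstant because $(v,\psi)_c = 0$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $\alpha < 1$]
We use the test function
\[
Z := 3\psi' \sin x + \psi \cos x,
\]
which comes from the conformal vector field $\sin x \, \partial_x$, as in the identity of Kazdan
and Warner \cite{KW}. Define
\[
d_n := (3n+1)|n+1|^\alpha - (3n+2)|n|^\alpha = d_{-1-n}, \qquad p_n := a_n a_{n+1} > 0 .
\]
Since $2\psi Z = 3(\psi^2)' \sin x + 2\psi^2 \cos x$ and $\psi^2$ has Fourier coefficients
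$\ell_n a_n$, the Fourier coefficients of $Z$, $2\psi Z$, and $\cH Z$ are given by
\begin{align*}
2Z_n &= (3n-2) a_{n-1} - (3n+2) a_{n+1}, \\
2(2\psi Z)_n &= (3n-1)\ell_{n-1} a_{n-1} - (3n+1)\ell_{n+1} a_{n+1}, \\
2(\cH Z)_n &= (d_{n-1} - c) a_{n-1} + (d_n - c) a_{n+1}.
\end{align*}
For every smooth even $v = \sum a_n f_n e^{inx}$, this yields
\begin{align}
\la \cH Z,v \ra &= \sum_{n \geq 0} p_n (d_n - c)(f_n + f_{n+1}), \label{HZ} \\
\la \tL Z,v \ra &= \sum_{n \geq 0} p_n (d_n - c) f_n
+ \sum_{n \geq 0} p_n (3n+1) \ell_{n+1} (f_{n+1} - f_n). \label{LZ}
\end{align}
Taking $v = \psi$ in \eqref{LZ} and noting that $Z\psi^2 = (\psi^3 \sin x)'$, we find
\begin{equation}
\label{KW}
\sum_{n \geq 0} p_n (d_n - c) = 0 .
\end{equation}

Next, $(d_n)_{n \geq 0}$ is strictly increasing. Indeed, $d_n - d_{n-1} = n^{\alpha-1} g(1/n)$
for $n \geq 1$, where
\[
g(h) := \frac{(3+h)(1+h)^\alpha + (3-h)(1-h)^\alpha - 6}{h^2}
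= \sum_{k \geq 1} \binom{\alpha}{2k-1} \frac{3\alpha + 3 - 4k}{k} \, h^{2k-2}.
\]
For $0 < \alpha < 1$, the terms with $k \geq 2$ are negative. Hence, on $(0,1]$,
\[
g(h) \geq g(1) = 4 \cdot 2^\alpha - 6 > 0 .
\]
The last inequality is exactly the hypothesis $\alpha > \alpha_0$.

Let $m \geq 0$ be the first index with $d_m \geq c$, which exists by \eqref{KW}. If $F$ is a
nondecreasing, nonconstant sequence for which the series converge, then \eqref{KW} gives
\[
\sum_{n \geq 0} p_n (d_n - c) F_n = \sum_{n \geq 0} p_n (d_n - c)(F_n - F_m) > 0 .
\]
Take $v$ from Lemma \ref{lem-mono} and apply this to $F_n = f_n + f_{n+1}$ and to $F_n = f_n$.
It shows that both \eqref{HZ} and \eqref{LZ} are positive. Since $\cH v = (1-\mu)\tL v$, we have
$\la \cH Z,v \ra = (1-\mu)\la \tL Z,v \ra$, and so $\mu < 1$.
\end{proof}

The proof of Theorem \ref{th-gap} is complete.

\subsection{Existence and uniqueness of the wave}
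\label{sec-24}

Let $\cB$ be the convex set of nonnegative single-lobe functions in $H^\alpha$. We use a quotient
that increases along \eqref{Tt}. Monotone quantities of this kind appear in \cite{Her} for a
related iteration on unimodal functions and in \cite{OSSS} for Petviashvili's method.

\begin{theorem}
\label{th-unique}
Problem \eqref{eq-psi} has exactly one single-lobe solution $\psi$, and \eqref{Tt} converges to
it in $H^\alpha$ from every $w_0 \in \cB$. Moreover, $\phi = \psi - c$ satisfies
$\la \phi^3 \ra < 0$.
\end{theorem}

\begin{proof}
The operator $G$ maps nonconstant functions to nonconstant ones. By Lemma \ref{lem-G} and uniform
approximation by smooth monotone functions of $y$, it maps $\cB$ into $\cB$. So $\tilde T$ is a
continuous map of $\cB$ into itself. For an orbit $(w_n)$ in $\cB$, set
\[
J(w) := \frac{\la w^3 \ra}{\|w\|_c^3}, \qquad u_n := \frac{w_n}{\|w_n\|_c}, \qquad
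J_n := J(w_n) = \la u_n^3 \ra, \qquad \gamma_n := \|G(u_n^2)\|_c .
\]
Then $w_{n+1} = J_n^{-2} G(u_n^2)$ and $u_n^2 = \gamma_n \tL u_{n+1}$, so that
$0 < J_n = \gamma_n (u_{n+1},u_n)_c \leq \gamma_n$. By convexity of the cube on $[0,\infty)$,
\[
J_{n+1} - J_n \geq 3\la u_n^2, u_{n+1} - u_n \ra
= \tfrac32 \gamma_n \|u_{n+1} - u_n\|_c^2 \geq \tfrac32 J_n \|u_{n+1} - u_n\|_c^2 .
\]
The space $H^{\alpha/2}$ is compactly embedded in $L^4$ because $\alpha > 1/2$. Hence $J_n$
increases to a finite limit $J_\infty$, and $\|u_{n+1} - u_n\|_c \to 0$.

Every subsequence of $(u_n)$ has a further subsequence that converges in $L^4$ to some
$u \neq 0$. Along it, $w_{n+1} \to w := J_\infty^{-2} G(u^2)$ in $H^\alpha$, and
$u = w/\|w\|_c$ because $u_{n+1} - u_n \to 0$. Therefore $w = \tilde T(u) = \tilde T(w)$.
Pairing this with $\tL w$ gives $\tilde M(w) = 1$, so $w$ solves \eqref{eq-psi}. Thus the orbit
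is precompact in $H^\alpha$, and each of its limit points is a single-lobe solution or the
constant $c$.

The orbit does not converge to $c$. Indeed, $\la w,\cos x \ra > 0$ for all $w \in \cB$.
Applying this to $(w_n - \min w_n)^2$ gives
\[
\la w_{n+1},\cos x \ra = \frac{\tilde M(w_n)^2}{c+1} \la w_n^2,\cos x \ra
\geq \frac{2\tilde M(w_n)^2 \min w_n}{c+1} \la w_n,\cos x \ra .
\]
If $w_n \to c$, the last fraction tends to $2c/(c+1) > 1$, which is incompatible with
$\la w_n,\cos x \ra \to 0$.

So some limit point is a single-lobe solution $\psi$. At every such solution, Theorem
\ref{th-gap} and \eqref{lin} show that $\tilde T'(\psi)$ has spectral radius less than $1$ on even
functions, so $\psi$ attracts all nearby even functions. Consequently each orbit in $\cB$
converges to a single-lobe solution, and the basins of these solutions partition $\cB$ into
nonempty relatively open sets. Since $\cB$ is connected, there is exactly one solution.

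Finally, since $J$ increases along orbits, we have for small $\eps > 0$
\[
\la \psi^3 \ra^{-1/2} = J(\psi) \geq J(1 + \eps\cos x)
= c^{-3/2} \Big( 1 + \frac{3(c-1)}{4c}\eps^2 + \cO(\eps^4) \Big) > c^{-3/2}.
\]
Together with $\la \psi^2 \ra = c\la \psi \ra$, this gives
$\la \phi^3 \ra = \la \psi^3 \ra - c^3 < 0$.
\end{proof}

\section{Proof of Theorem \ref{main-1}}
\label{sec-3}

Theorem \ref{th-unique} gives existence and uniqueness of $\phi$, and shows that $T$ is defined
near $\phi$. The passage from eigenvalues to the nonlinear iteration is standard (cf.\
\cite{PS} and \cite[Theorems 3.1 and 3.2]{LP}). We include a proof that covers both methods.

\begin{lemma}
\label{lem-stab}
Let $u$ be $\phi$ or $\psi$, and let $S$ be the corresponding map.

{\rm (a)} If $K_u$ has a nontrivial eigenvalue of modulus greater than $1$, then $u$ is unstable.

{\rm (b)} If all nontrivial eigenvalues of $K_u$ have modulus less than $1$ and
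$\la uu',u' \ra \neq 0$, then $u$ is asymptotically stable up to a translation.
\end{lemma}

\begin{proof}
Write $S(u+h) = u + Bh + N(h)$, where $B = S'(u)$ is compact and $N$ is smooth with $N(0) = 0$
and $N'(0) = 0$. All norms are those of $H^\alpha$.

(a) Let $Be = \lambda e$, where $r = |\lambda| > 1$ is the spectral radius of $B$ and
${\rm Re}\, e \neq 0$. Since $\|B^k\| \leq C r^{3k/2}$, the system
\[
h_n = \delta \, {\rm Re}(\lambda^n e) + \sum_{k < n} B^{n-1-k} N(h_k), \qquad n \leq 0,
\]
is solvable for small $\delta > 0$ by contraction in a ball of radius $\cO(\delta)$ for the norm
$\sup_n r^{-n}\|h_n\|$. Then $(u+h_n)_{n \leq 0}$ is an orbit of $S$ that tends to $u$ as
$n \to -\infty$. Its endpoint $u + \delta\,{\rm Re}\,e + \cO(\delta^2)$ is not a translate of $u$,
because ${\rm Re}\,e$ is not a multiple of $u'$.

(b) The functional $b(h) := \la uu',h \ra / \la uu',u' \ra$ satisfies $b(Bh) = b(h)$ and
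$b(u') = 1$. On its kernel, $B$ has spectral radius less than $1$. Hence there is $m$ with
$\|B^m h - b(h)u'\| \leq \frac14 \|h\|$ for all $h$. Since
$u(\cdot+b) = u + bu' + \cO(b^2)$, we obtain for small $h$
\[
S^m(u+h) = u(\cdot + b(h)) + h_1, \qquad
\|h_1\| \leq \tfrac14\|h\| + C\|h\|^2 \leq \tfrac12\|h\| .
\]
Translations are isometries that commute with $S$, so this step can be repeated. The errors
decay geometrically, and the shifts have a sum of size $\cO(\|h\|)$. The intermediate iterates
are controlled by the Lipschitz continuity of $S$ near the translates of $u$, all of which are
fixed points.
\end{proof}

To apply the lemma to $\phi$, note that for $s \in \mathbb{C} \setminus \{0\}$,
\begin{equation}
\label{pencil}
K_\phi v = \frac{2}{s} \, v \quad \Longleftrightarrow \quad (\cL - s\phi) v = 0 .
\end{equation}
The eigenfunctions $\phi$ and $\phi'$ correspond to $s = 1$ and $s = 2$. The question is whether
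there are other solutions with $|s| \leq 2$.

\subsection{Case $c \gtrsim 1$}

Set $\beta := 2^\alpha - 1 \in (\frac12,3]$. On even functions, the kernel of the self-adjoint
operator $\Lambda - 1$ is spanned by $\cos x$. Bifurcation from a simple eigenvalue \cite{CR}
therefore gives a smooth curve $\eps \mapsto (\phi,c)$ of even solutions of \eqref{eq-phi} in
$H^3$ that passes through $(0,1)$ and satisfies $\la \phi,\cos x \ra = \eps/2$. Matching powers
of $\eps$ gives the familiar Stokes expansion
\[
\phi = \eps\cos x + \eps^2\phi_2 + \cO(\eps^3), \quad c = 1 + c_2\eps^2 + \cO(\eps^3), \quad
\phi_2 = -\frac12 + \frac{\cos 2x}{2\beta}, \quad c_2 = 1 - \frac{1}{2\beta} > 0 .
\]
For small $\eps > 0$ we have $\phi' = -(\eps + \cO(\eps^2))\sin x$. By uniqueness, these are the
single-lobe waves for all $c \gtrsim 1$.

For complex $|s| \leq 6$ and small $\eps$, the operator
\[
\cL - s\phi = (\Lambda - 1) - \eps s\cos x - \eps^2 (c_2 + s\phi_2) + \cO(\eps^3)
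\]
is a small bounded perturbation of $\Lambda - 1$. By \cite[Chapter VII]{Kato}, it has exactly one
eigenvalue $E_+(s)$ near $0$ on even functions and exactly one, $E_-(s)$, on odd functions. They
are simple in these subspaces, analytic in $s$, and real for real $s$. Up to $\cO(\eps^2)$, the
eigenfunctions are $\cos x + \eps s\phi_2$ and $\sin x + \eps s \sin(2x)/(2\beta)$. The
solvability condition at order $\eps^2$ gives, uniformly in $s$,
\begin{equation}
\label{Epm}
\frac{E_+(s)}{\eps^2} = \frac{c_2}{2}(s-1)(s+2) + \cO(\eps), \qquad
\frac{E_-(s)}{\eps^2} = -\frac{1}{4\beta}(s-2)(s-2\beta+1) + \cO(\eps).
\end{equation}
Let $\alpha \neq \alpha_1$, so that $2\beta - 1 \neq 2$. By Rouch\'e's theorem, each of $E_\pm$
has exactly two zeros in $|s| < 6$, one near each root of the limiting polynomial. These zeros are
simple, and they are real by symmetry under conjugation. The zeros of $E_+$ are $1$ and $s_+$,
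and those of $E_-$ are $2$ and $s_-$, where
\[
s_+ \to -2, \qquad s_- \to 2\beta - 1 = 2^{\alpha+1} - 3 \qquad \text{as } \eps \to 0 .
\]

If $\alpha \in (\alpha_0,\alpha_1)$, then $0 < s_- < 2$. The eigenvalue $2/s_- > 1$ has an odd
eigenfunction, so it is nontrivial, and Lemma \ref{lem-stab}(a) proves (i).

If $\alpha \in (\alpha_1,2]$, then $s_- > 2$, and
$\la \phi\phi',\phi' \ra = -E_-'(2)\la \phi',\phi' \ra \neq 0$. Assertion (ii) then follows from
Lemma \ref{lem-stab}(b) and the next lemma, in which an exact identity replaces the higher-order
expansions of \cite{LP}.

\begin{lemma}
For small $\eps > 0$, we have $s_+ < -2$.
\end{lemma}

\begin{proof}
By \eqref{Epm}, $E_+(-3) > 0$, so it suffices to show that $E_+(-2) < 0$. Split
$\phi = \xi + \eta$, where $\xi$ contains the harmonics $\cos nx$ with odd $n$ and $\eta$ those
with even $n$. Equation \eqref{eq-phi} splits into $\cL\xi = 2\xi\eta$ and
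$\cL\eta = \xi^2 + \eta^2$. Hence $v := \xi - 2\eta$ satisfies
\[
(\cL + 2\phi) v = -6\eta^2 .
\]
Since $\eta = \eps^2\phi_2 + \cO(\eps^3)$, the right-hand side is $\cO(\eps^4)$. Write
$v = v_\parallel + v_\perp$, where $v_\parallel$ is the orthogonal projection of $v$ in $L^2$
onto the eigenfunction for $E_+(-2)$. The other eigenvalues of $\cL + 2\phi$ on even functions
stay away from $0$, so $v_\perp = \cO(\eps^4)$ in $L^2$. Using $\la \eta^2,\xi \ra = 0$, we obtain
\[
E_+(-2) \la v_\parallel,v_\parallel \ra = \la -6\eta^2, v - v_\perp \ra
= 12\la \eta^3 \ra + \cO(\eps^8)
= -\frac32 \Big( 1 + \frac{3}{2\beta^2} \Big) \eps^6 + \cO(\eps^7) < 0 . \qedhere
\]
\end{proof}

\subsection{Case $c > 2^\alpha$}

On odd functions, the second lowest eigenvalue of the self-adjoint operator $\cL - s\phi$ depends
continuously on $s \in [0,2]$. At $s = 0$ it equals $2^\alpha - c < 0$. At $s = 2$ the operator
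is $\cH$, and this eigenvalue is positive by Lemma \ref{lem-odd}. So it vanishes at some
$s \in (0,2)$. By \eqref{pencil}, $K_\phi$ has the eigenvalue $2/s > 1$ with an odd eigenfunction.
Lemma \ref{lem-stab}(a) proves (iii), and the proof of Theorem \ref{main-1} is complete. \qed

\section{Proof of Theorem \ref{main-2}}
\label{sec-4}

Existence, uniqueness, and convergence from every nonnegative single-lobe guess are contained in
Theorem \ref{th-unique}. By Theorem \ref{th-gap}, $\psi$ is strictly positive and all nontrivial
eigenvalues of $K_\psi$ lie in $(0,1)$. Positivity also gives $\la \psi^3 \ra > 0$ and
$\la \psi\psi',\psi' \ra > 0$. Lemma \ref{lem-stab}(b) now shows that $\psi$ is asymptotically
stable up to a translation. \qed

\begin{thebibliography}{99}

\bibitem{Al} J.P. Albert, ``Positivity properties and stability of solitary-wave solutions of
model equations for long waves'', Comm. Partial Differential Equations {\bf 17} (1992), 1--22.

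\bibitem{AD} J. \'Alvarez and A. Dur\'an, ``Numerical generation of periodic traveling wave
solutions of some nonlinear dispersive wave systems'', J. Comput. Appl. Math. {\bf 316} (2017),
29--39.

\bibitem{AT} C.J. Amick and J.F. Toland, ``Uniqueness and related analytic properties for the
Benjamin--Ono equation: a nonlinear Neumann problem in the plane'', Acta Math. {\bf 167} (1991),
107--126.

\bibitem{AN} J. Angulo Pava and F. Natali, ``Positivity properties of the Fourier transform and
the stability of periodic travelling-wave solutions'', SIAM J. Math. Anal. {\bf 40} (2008),
1123--1151.

\bibitem{CZZ} D. Cassani, X. Zhang, and R. Zhu, ``Uniqueness and nondegeneracy of extremals for
the Trudinger--Moser inequality in the plane'', arXiv:2612.03450.

\bibitem{CR} M.G. Crandall and P.H. Rabinowitz, ``Bifurcation from simple eigenvalues'',
J. Funct. Anal. {\bf 8} (1971), 321--340.

\bibitem{FW} M.M. Fall and T. Weth, ``Nondegeneracy properties and uniqueness of positive
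solutions to a class of fractional semilinear equations'', arXiv:2310.10577.

\bibitem{FL} R.L. Frank and E. Lenzmann, ``Uniqueness of non-linear ground states for fractional
Laplacians in $\mathbb{R}$'', Acta Math. {\bf 210} (2013), 261--318.

\bibitem{Her} M. Herrmann, ``Unimodal wavetrains and solitons in convex Fermi--Pasta--Ulam
chains'', Proc. Roy. Soc. Edinburgh Sect. A {\bf 140} (2010), 753--785.

\bibitem{HJ} V.M. Hur and M.A. Johnson, ``Stability of periodic traveling waves for nonlinear
dispersive equations'', SIAM J. Math. Anal. {\bf 47} (2015), 3528--3554.

\bibitem{JZZ} Y. Jiang, X. Zeng, and H.S. Zhou, ``Uniqueness and nondegeneracy of positive
solutions for a class of fractional Schr\"odinger equations in $\mathbb{R}$'', arXiv:2611.20376.

\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators} (Springer, Berlin, 1995).

\bibitem{KW} J.L. Kazdan and F.W. Warner, ``Curvature functions for compact 2-manifolds'',
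Ann. of Math. {\bf 99} (1974), 14--47.

\bibitem{KK} J. Keilson and A. Kester, ``Monotone matrices and monotone Markov processes'',
Stochastic Process. Appl. {\bf 5} (1977), 231--241.

\bibitem{LP} U. Le and D.E. Pelinovsky, ``Convergence of Petviashvili's method near periodic
waves in the fractional Korteweg--de Vries equation'', SIAM J. Math. Anal. {\bf 51} (2019),
2850--2883. References here are to the version arXiv:1809.02725.

\bibitem{LP2} U. Le and D.E. Pelinovsky, ``Green's function for the fractional KdV equation on
the periodic domain via Mittag--Leffler's function'', arXiv:2101.02269.

\bibitem{Lieb} E.H. Lieb, ``Two theorems on the Hubbard model'', Phys. Rev. Lett. {\bf 62}
(1989), 1201--1204.

\bibitem{NLP} F. Natali, U. Le, and D.E. Pelinovsky, ``New variational characterization of
periodic waves in the fractional Korteweg--de Vries equation'', Nonlinearity {\bf 33} (2020),
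1956--1986.

\bibitem{OSSS} D. Olson, S. Shukla, G. Simpson, and D. Spirn, ``Petviashvilli's method for the
Dirichlet problem'', J. Sci. Comput. {\bf 66} (2016), 296--320.

\bibitem{PS} D.E. Pelinovsky and Yu.A. Stepanyants, ``Convergence of Petviashvili's iteration
method for numerical approximation of stationary solutions of nonlinear wave equations'',
SIAM J. Numer. Anal. {\bf 42} (2004), 1110--1127.

\bibitem{Pet} V.I. Petviashvili, ``Equation of an extraordinary soliton'', Sov. J. Plasma Phys.
{\bf 2} (1976), 257--258.

\bibitem{RS} M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics IV: Analysis of
Operators} (Academic Press, New York, 1978).

\bibitem{Wid} D.V. Widder, {\em The Laplace Transform} (Princeton University Press, Princeton,
1941).

\end{thebibliography}

\end{document}
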